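# Quadratic derivative Schrödinger systems in the plane under the null condition: scattering at critical regularity without weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda, Katayama and Sunagawa proved global existence and scattering for mass-resonant quadratic derivative Schrödinger systems on $\mathbb R^2$ that satisfy a null condition, for data small in the weighted space $\Sigma^7$. We remove all weights and reach the scaling-critical regularity. This is $H^1$ in general, and $L^2$ when no strong null form occurs. Smallness is needed only in a weaker Fourier–Morrey norm, and higher Sobolev and weighted norms scatter without loss. We also prove large-data local well-posedness at the critical regularity and unconditional uniqueness in $H^1$. The regularity is optimal for a smooth flow, and the null condition is necessary for the existence of wave operators near zero.

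## 1. Introduction

### 1.1. The system

Let $m_1,\dots,m_n\in\mathbb R\setminus\{0\}$, and put $u_{-k}=\overline{u_k}$ and $m_{-k}=-m_k$. On $\mathbb R\times\mathbb R^2$ we consider
$$
\Big(i\partial_t+\frac{\Delta}{2m_j}\Big)u_j=F_j:=\sum_{\substack{k,l\in\{\pm1,\dots,\pm n\}\\ m_k+m_l=m_j}}\ \sum_{|\alpha|,|\beta|\le1}C^{\alpha\beta}_{jkl}\,\partial^\alpha u_k\,\partial^\beta u_l,\qquad 1\le j\le n. \tag{1.1}
$$
The coefficients are complex and, without loss of generality, $C^{\alpha\beta}_{jkl}=C^{\beta\alpha}_{jlk}$. The **null condition** is
$$
p_{jkl}(v):=\sum_{\alpha,\beta}C^{\alpha\beta}_{jkl}(im_kv)^\alpha(im_lv)^\beta=0\qquad\text{for all }v\in\mathbb R^2\text{ and all }j,k,l. \tag{N}
$$
The three-component system of [IKS], with $m_3=m_1+m_2$, is a special case of (1.1), and (N) is the null condition of that paper.

Under (N), each $F_j$ is a combination of null gauge forms $m_ku_k\partial_\mu u_l-m_lu_l\partial_\mu u_k$ and strong null forms $\partial_1u_k\partial_2u_l-\partial_2u_k\partial_1u_l$. Their scaling-critical spaces are $L^2$ and $\dot H^1$, respectively. Accordingly, set
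$$
s_c=1\ \text{ if some }C^{\alpha\beta}_{jkl}\ne0\text{ with }|\alpha|=|\beta|=1,\qquad s_c=0\ \text{ otherwise}.
$$
We write $U(t)=(e^{it\Delta/2m_j})_j$ and $\Sigma^s=\{\varphi: x^\beta\varphi\in H^{s-|\beta|}\text{ for }|\beta|\le s\}$.

### 1.2. Previous results

* Ikeda, Katayama and Sunagawa [IKS] proved global existence for three components under (N). The data are small in $\Sigma^s$ with $s\ge7$, and the solution scatters in $\Sigma^{s-1}$.
* Ikeda, Kishimoto and Okamoto [IKO] studied unweighted data under (N), with critical index $d/2-1$ on $\mathbb R^d$. They proved small-data scattering at the critical regularity for $d\ge3$. For $d=2$ they obtained local well-posedness in $H^s$ with $s>0$. See also the summary in [HKO, §1].
* Sakoda and Sunagawa [SS] proved global existence for (1.1) under a structural condition weaker than (N), for data small in $\bigcap_{k\le5}\langle x\rangle^{-k}H^{11-k}$. They note that these solutions scatter under (N). For long-range behaviour without (N), see [HLN, KS, MU].
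* Hirayama [H] proved critical scattering in two dimensions for a related system, for a range of masses that excludes mass resonance.

To my knowledge, all earlier scattering theorems for (1.1) on $\mathbb R^2$ require spatial decay of the data, and well-posedness in $L^2(\mathbb R^2)$ was open even locally in time.

### 1.3. New results

Fix $19/10<q<2$. Define
$$
\|G\|_{\mathcal M}=\sup_Q|Q|^{\frac12-\frac1q}\|G\|_{L^q(Q)},\qquad [\varphi]=\big\|\langle\xi\rangle^{s_c}\widehat\varphi\big\|_{\mathcal M},
$$
where $Q$ runs over axis-parallel squares. By Hölder's inequality, $\|G\|_{\mathcal M}\le\|G\|_2$, so $[\varphi]\le\|\varphi\|_{H^{s_c}}$.

**Theorem 1.** *Assume (N). There are $\varepsilon,C>0$, depending only on the system and on $q$, such that the following holds whenever $\varphi\in H^{s_c}(\mathbb R^2)$ and $[\varphi]\le\varepsilon$.*

*(a) There is a global solution $u\in C(\mathbb R;H^{s_c})$ with $u(0)=\varphi$. The limits $\varphi^\pm=\lim_{t\to\pm\infty}U(-t)u(t)$ exist in $H^{s_c}$, and*
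$$
\sup_t\|U(-t)u(t)-\varphi\|_{H^{s_c}}\le C[\varphi]\,\|\varphi\|_{H^{s_c}}.
$$
*Two such solutions satisfy $\sup_t\|u(t)-\tilde u(t)\|_{H^{s_c}}\le C\|\varphi-\tilde\varphi\|_{H^{s_c}}$.*

*(b) Let $W=H^s$ with real $s\ge s_c$, or $W=\Sigma^s$ with integer $s\ge1$. If $\varphi\in W$, with norm of any size, then $u\in C(\mathbb R;W)$ and $U(-t)u(t)\to\varphi^\pm$ in $W$.*

*(c) The same statements hold if $\varphi$ is prescribed as $\varphi^+$, or as $\varphi^-$, instead of as $u(0)$.*

**Theorem 2.** *Assume (N).*

*(a) The system is locally well-posed for arbitrary data in $H^{s_c}$, with locally Lipschitz dependence on the data.*

*(b) Two distributional solutions in $C(I;H^1)$ that agree at one time agree on the whole interval $I$.*

Solutions in $C(I;H^1)$ are ordinary distributional solutions. For $L^2$ data, the meaning of the equation and the uniqueness class $Y^0$ are given in §4. The $L^2$ solutions of Theorem 1 are limits in $L^\infty_tL^2_x$ of the smooth solutions with frequency-truncated data, by parts (a) and (b).

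**Theorem 3.**

*(a) Let $\mathcal R$ be the set of $H^1$ limits $\lim_{t\to\infty}U(-t)u(t)$ of solutions $u\in C([T,\infty);H^1)$, with $T$ arbitrary. If (N) fails, then $\mathcal R$ is nowhere dense in $H^1$. Hence (N) holds if and only if $\mathcal R$ contains a neighbourhood of $0$.*

*(b) Assume (N) and $F\not\equiv0$. For $s<s_c$ and $t\ne0$, the map $\varphi\mapsto u(t)$ has no $C^2$ extension from a neighbourhood of $0$ in $H^s$ to $H^s$.*

Theorems 1 and 2(b) contain the main theorem of [IKS], and they settle the two-dimensional critical case not covered by [IKO]. They also allow data of arbitrarily large critical norm. For example, if $\widehat\varphi_j=c\langle\xi\rangle^{-s_c}|\xi|^{-1}1_{1\le|\xi|\le R}$, then $[\varphi]\lesssim c$ while $\|\varphi\|_{H^{s_c}}\sim c\sqrt{\log R}$. We do not treat the systems of [SS] that violate (N); by Theorem 3(a), Theorem 1 is false for them.

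### 1.4. Method

For two waves with relative velocity of size $L$, the resonance function has size $L^2$, and (N) supplies a factor $L$. In two dimensions the usual estimates then give the same bound for every dyadic $L$, and the sum over $L$ diverges.

We measure the quadratic variation in time *separately at each frequency*. This norm allows a decomposition into level sets. It yields a bound at each scale by local $L^r$ averages with $r<2$, and a Carleson embedding then sums the scales.

Several ingredients are borrowed. Variation spaces and their step-function decomposition come from [KT, HHK], and frequency-wise variation norms were used on the torus in [HTT]. The gain on small frequency sets is in the spirit of the refined Strichartz inequality of [MVV]. The summation is of Fefferman–Phong type [F]. Frequency-dependent time intervals, used in §6, appear in [KTz]. Theorem 3(a) adapts the classical argument of [B, HLN].

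The only dispersive estimates we quote are those of Strichartz [S]. For $c\neq0$ and $h\in L^2(\mathbb R^2)$,
$$
\|e^{ict\Delta}h\|_{L^4(\mathbb R^{1+2})}\lesssim_c\|h\|_2,\qquad \big\|e^{\pm it|\nabla|}|\nabla|^{-1/2}h\big\|_{L^6(\mathbb R^{1+2})}\lesssim\|h\|_2. \tag{1.2}
$$

## 2. The profile equation

We use the unitary Fourier transform. Define
$$
f_k(t,v)=|m_k|\,e^{itm_k|v|^2/2}\,\widehat{u_k}(t,m_kv),\qquad \phi_k(v)=|m_k|\,\widehat{\varphi_k}(m_kv).
$$
Then $f_{-k}=\overline{f_k}$. In the convolution giving $\widehat{F_j}(m_jv)$, write the two frequencies as $\eta=m_kv+z$ and $\zeta=m_lv-z$. Equation (1.1) becomes
$$
\partial_tf_j(t,v)=\sum_{k,l}\int_{\mathbb R^2}e^{i\kappa t|z|^2}\sigma_{jkl}(v,z)\,f_k(t,v+az)\,f_l(t,v+bz)\,dz, \tag{2.1}
$$
where
$$
a=\frac1{m_k},\quad b=-\frac1{m_l},\quad \kappa=-\frac{m_j}{2m_km_l},\quad
\sigma_{jkl}=\frac{-i|m_j|}{2\pi|m_km_l|}\sum_{\alpha,\beta}C^{\alpha\beta}_{jkl}(i\eta)^\alpha(i\zeta)^\beta .
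$$
Since $m_j\neq0$,
$$
a,\ b,\ a-b,\ \kappa\ \text{ are all nonzero}. \tag{2.2}
$$
If $u\in C(I;H^1)$ with $I$ compact, then $F\in C(I;L^1)$. The integral in (2.1) then converges absolutely and is bounded uniformly in $(t,v)$. In this class (1.1) is equivalent to the integrated form of (2.1).

Write $\sigma_{jkl}=c_0+c_1\cdot\eta+c_2\cdot\zeta+\eta\cdot A\zeta$. Condition (N) says that this vanishes at $z=0$. Equivalently, $c_0=0$, $m_kc_1+m_lc_2=0$, and $A$ is antisymmetric. Since $\eta\wedge\zeta=-m_j\,v\wedge z$, condition (N) gives
$$
\sigma_{jkl}(v,z)=\lambda_{jkl}\cdot z+\lambda'_{jkl}\,v\wedge z,\qquad \lambda_{jkl}\in\mathbb C^2,\quad\lambda'_{jkl}\in\mathbb C. \tag{2.3}
$$
All $\lambda'_{jkl}$ vanish exactly when $s_c=0$. We shall also use
$$
v\wedge z=(v+az)\wedge z=(v+bz)\wedge z,\qquad m_jv=m_k(v+az)+m_l(v+bz). \tag{2.4}
$$

## 3. The bilinear estimate

In this section $a,b,\kappa$ are any real numbers satisfying (2.2). Functions $f(t,v)$ are scalar, Borel measurable, and right-continuous in $t$. Put
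$$
\operatorname{var}h=\sup_{t_0<\dots<t_N}\Big(\sum_k|h(t_k)-h(t_{k-1})|^2\Big)^{1/2},\qquad f^*(v)=\sup_t|f(t,v)|+\operatorname{var}f(\cdot,v).
$$
Rational times suffice in these suprema, so $f^*$ is measurable.

Fix a radial $0\le\chi\in C_c^\infty(\{1/2\le|z|\le2\})$ with $\sum_{L\in2^{\mathbb Z}}\chi(z/L)=1$ for $z\ne0$. For $\mu\in\{1,2\}$ let $\psi(z)=z_\mu\chi(z)$, and define
$$
B(f,g)(t,v)=\int e^{i\kappa t|z|^2}\psi(z)f(t,v+az)g(t,v+bz)\,dz,
$$
$$
D_L(f,g)(t,v)=\int_0^t\!\!\int e^{i\kappa t'|z|^2}z_\mu\chi(z/L)f(t',v+az)g(t',v+bz)\,dz\,dt'.
$$
Our goal is the following estimate.

**Proposition 4.** *For $E=L^2$ and for $E=\mathcal M$,*
$$
\Big\|\sum_{L\in2^{\mathbb Z}}D_L(f,g)^*\Big\|_E\lesssim\|f^*\|_{\mathcal M}\|g^*\|_E .
$$

Since (2.2) is symmetric in $a$ and $b$, the roles of $f$ and $g$ may be exchanged.

### 3.1. A gain on small frequency sets

**Lemma 5.** *Let $S(f,g)(v,\rho)=\int_{\mathbb S^1}f(v+a\rho\omega)g(v+b\rho\omega)\,d\omega$. Then*
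$$
\|S(f,g)\|_{L^{19/9}(\mathbb R^2\times[1/2,2])}\lesssim\|f\|_{19/10}\|g\|_{19/10}.
$$

*Proof.* The map $(v,z)\mapsto(v+az,v+bz)$ is invertible, so $S$ maps $L^1\times L^1$ to $L^1$.

Let $\mathcal Ah(v,\rho)=\int_{\mathbb S^1}h(v+\rho\omega)\,d\omega$, with $\rho$ in a compact subset of $(0,\infty)$. Its Fourier multiplier is bounded, and for $|\xi|\ge1$ it equals
$$
\sum_\pm c_\pm(\rho|\xi|)^{-1/2}e^{\pm i\rho|\xi|}+O(|\xi|^{-3/2}).
$$
Apply the second estimate in (1.2) to the main terms. Apply the embedding $H^{3/2}\subset L^6$ to the remainder and to the low frequencies. This gives $\|\mathcal Ah\|_{L^6_{v,\rho}}\lesssim\|h\|_2$.

By Cauchy–Schwarz,
$$
|S(f,g)(v,\rho)|^2\le\mathcal A(|f|^2)(v,|a|\rho)\,\mathcal A(|g|^2)(v,|b|\rho).
$$
Hence $S$ maps $L^4\times L^4$ to $L^6$. Bilinear Riesz–Thorin interpolation, with weight $12/19$ on this bound and $7/19$ on the $L^1$ bound, proves the lemma. ∎

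**Lemma 6.** *Let $0<\delta<1/38$, and let $E_1,E_2,E_3\subset\mathbb R^2$ have finite measure. If $f$ vanishes for $v\notin E_1$ and $g$ vanishes for $v\notin E_2$, then*
$$
\|B(f,g)\|_{L^2(\mathbb R\times E_3)}\lesssim\big(|E_1||E_2||E_3|\big)^\delta\|f^*\|_2\|g^*\|_2.
$$

*Proof.* Put $\eta_0=(|E_1||E_2||E_3|)^{1/38}$.

*Step 1: time-independent functions.* Use polar coordinates in $z$, take $|z|^2$ as a variable, and apply Plancherel's theorem in $t$. This gives
$$
\|B(f,g)(\cdot,v)\|_{L^2_t}\lesssim\|S(|f|,|g|)(v,\cdot)\|_{L^2[1/2,2]}.
$$
We have $\frac{10}{19}-\frac12=\frac12-\frac9{19}=\frac1{38}$. Lemma 5 and Hölder's inequality therefore give
$$
\|B(f,g)\|_{L^2(\mathbb R\times E_3)}\lesssim\eta_0\|f\|_2\|g\|_2.
$$

*Step 2: step functions.* Let $f$ and $g$ be step functions of $t$ with $N_1$ and $N_2$ steps, taking values in the unit balls of $L^2(E_1)$ and $L^2(E_2)$. We claim that
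$$
\|B(f,g)\|_{L^2(\mathbb R\times E_3)}\lesssim\min\big\{\eta_0(N_1N_2)^{1/2},\ (N_1N_2)^{1/4}\big\}. \tag{3.1}
$$
The first bound follows by applying Step 1 on each interval of the common refinement.

For the second, write $\psi$ as an integrable superposition of the functions
$$
e^{iy\cdot z}=e^{iy\cdot(v+az)/(a-b)}\,e^{-iy\cdot(v+bz)/(a-b)}.
$$
The two factors can be absorbed into $f$ and $g$, so it suffices to treat $\psi=1$. Now
$$
|z|^2=\frac{|v+az|^2}{a(a-b)}-\frac{|v+bz|^2}{b(a-b)}+\frac{|v|^2}{ab}.
$$
The substitution $\xi=b(v+az)$ thus gives
$$
|B(f,g)(t,v)|=|ab|^{-2}\big|(f^\sharp(t)*g^\sharp(t))((b-a)v)\big|,
$$
where $f^\sharp(t,\xi)=e^{ict|\xi|^2}f(t,\xi/b)$ and $g^\sharp(t,\xi)=e^{ic't|\xi|^2}g(t,-\xi/a)$ with $cc'\ne0$. By Plancherel and Hölder,
$$
\|B(f,g)\|_{L^2_{t,v}}\lesssim\|\mathcal F^{-1}f^\sharp\|_{L^4_{t,x}}\|\mathcal F^{-1}g^\sharp\|_{L^4_{t,x}}.
$$
The first estimate in (1.2), applied on each step, bounds this by $C(N_1N_2)^{1/4}$.

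*Step 3: general functions.* Normalize $\|f^*\|_2=\|g^*\|_2=1$. As an $L^2(E_1)$-valued function, $f$ is right-continuous, and its supremum and quadratic variation are at most $1$. In particular $f(-\infty)$ exists.

For $k\ge0$, set $t_0=-\infty$ and
$$
t_{j+1}=\inf\{t>t_j:\|f(t)-f(t_j)\|_2>2^{-k}\}.
$$
Each finite stopping time contributes at least $4^{-k}$ to the squared variation, so there are at most $4^k$ of them. Let $f^{[k]}=f(t_j)$ on $[t_j,t_{j+1})$. Then $\sup_t\|f-f^{[k]}\|_2\le2^{-k}$.

With $f^{[-1]}=0$, the difference $f_k=f^{[k]}-f^{[k-1]}$ has $O(4^k)$ steps, each of norm $O(2^{-k})$. Decompose $g=\sum g_l$ in the same way. By (3.1),
$$
\|B(f_k,g_l)\|_{L^2(\mathbb R\times E_3)}\lesssim\min\{\eta_0,2^{-(k+l)/2}\}\le\eta_0^{38\delta}\,2^{-(1-38\delta)(k+l)/2}.
$$
This is summable in $k$ and $l$. Since $B(f^{[k]},g^{[k]})\to B(f,g)$ pointwise, Fatou's lemma finishes the proof. ∎

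### 3.2. One scale

Fix $r$ with $19/10<r<q$, and put $K=1+4\max(|a|,|b|)$. For a square $Q$, let $\ell(Q)$ be its side length and $KQ$ its concentric dilate. Write $\langle G\rangle_{r,Q}=(|Q|^{-1}\int_Q|G|^r)^{1/r}$.

**Lemma 7.** *If $\ell(Q)=L$, then*
$$
\langle D_L(f,g)^*\rangle_{r',Q}\lesssim L\,\langle f^*\rangle_{r,KQ}\langle g^*\rangle_{r,KQ}. \tag{3.2}
$$

*Proof.* With $f^L(t,v)=f(L^{-2}t,v_0+Lv)$ we have $D_L(f,g)^L=L\,D_1(f^L,g^L)$. So we may assume that $Q$ is the unit square. We may also assume that $f$ and $g$ vanish outside $KQ$, since other values do not affect $D_1(f,g)$ on $Q$.

Let $f_1,f_2,f_3$ vanish for $v\notin KQ$, with $f_3$ bounded and compactly supported in time. Put
$$
\Lambda(f_1,f_2,f_3)=\iint B(f_1,f_2)f_3\,dv\,dt.
$$
The full integral converges absolutely if $f_1^*,f_2^*\in L^1$.

*Step 1.* We show that if each $f_j$ vanishes for $v\notin E_j$, then
$$
|\Lambda(f_1,f_2,f_3)|\lesssim\prod_{j=1}^3|E_j|^\delta\|f_j^*\|_2. \tag{3.3}
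$$
Choose $\vartheta\in\mathcal S(\mathbb R)$ with integral $1$ and Fourier support in $[-|\kappa|/20,|\kappa|/20]$. Set $f^{\rm lo}=\vartheta*_tf$ and $f^{\rm hi}=f-f^{\rm lo}$. These operations preserve supports in $v$, and $(f^{\rm lo})^*\lesssim f^*$.

For $\tau>0$ and scalar $h$,
$$
\|h(\cdot+\tau)-h\|_{L^2}^2=\int_0^\tau\sum_{k\in\mathbb Z}|h(t+(k+1)\tau)-h(t+k\tau)|^2dt\le\tau(\operatorname{var}h)^2.
$$
Hence $\|f^{\rm hi}\|_{L^2_{t,v}}\lesssim\|f^*\|_2$.

On the support of $\psi$ we have $|\kappa||z|^2\ge|\kappa|/4>3|\kappa|/20$. Integrating first in $t$ shows that $\Lambda(f_1^{\rm lo},f_2^{\rm lo},f_3^{\rm lo})=0$. Thus
$$
\Lambda(f_1,f_2,f_3)=\Lambda(f_1^{\rm hi},f_2,f_3)+\Lambda(f_1^{\rm lo},f_2^{\rm hi},f_3)+\Lambda(f_1^{\rm lo},f_2^{\rm lo},f_3^{\rm hi}).
$$
Substitute $v\mapsto v-az$ in the first term and $v\mapsto v-bz$ in the second. Each term then pairs its high factor with an operator $B$ applied to the other two factors. The parameters are $(b-a,-a)$, $(a-b,-b)$ and $(a,b)$, all of which satisfy (2.2). Cauchy–Schwarz and Lemma 6 give (3.3).

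*Step 2.* We show that
$$
|\Lambda(f_1,f_2,f_3)|\lesssim\prod_{j=1}^3\|f_j^*\|_r. \tag{3.4}
$$
Normalize $\|f_j^*\|_r=1$. Split $f_j$ along the sets
$$
E_{j,0}=\{v\in KQ:f_j^*\le1\},\qquad E_{j,k}=\{2^{k-1}<f_j^*\le2^k\}\quad(k\ge1).
$$
Then $|E_{j,k}|\lesssim2^{-kr}$, so
$$
|E_{j,k}|^\delta\,\|1_{E_{j,k}}f_j^*\|_2\lesssim2^{k(1-r(1/2+\delta))}.
$$
Since $r>19/10$, we can choose $\delta<1/38$ with $r(1/2+\delta)>1$. Summing (3.3) gives (3.4).

*Step 3.* Write $D=D_1(f,g)$, and fix a finite set of times. For each $v$, choose measurably an increasing sequence $(t_k(v))$ from this set that maximizes
$$
V(v)=\Big(\sum_k|d_k(v)|^2\Big)^{1/2},\qquad d_k(v)=D(t_k(v),v)-D(t_{k-1}(v),v).
$$
For bounded $H\ge0$ supported in $Q$, let
$$
f_3(t,v)=\frac{H(v)}{V(v)}\sum_k\overline{d_k(v)}\,1_{[t_{k-1}(v),t_k(v))}(t),
$$
with $f_3=0$ where $V=0$. Each step enters at most two nonzero increments of any partition, so $f_3^*\le3H$. By (3.4),
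$$
\int VH\,dv=\Lambda(f,g,f_3)\lesssim\|f^*\|_r\|g^*\|_r\|H\|_r.
$$
Use duality, and let the finite set increase to $\mathbb Q$. This bounds $\operatorname{var}D$ in $L^{r'}(Q)$. Since $D(0,v)=0$, we have $D^*\le2\operatorname{var}D$. ∎

Put $\gamma=1-2/r'>0$. A square $R$ with $\ell(R)\le L$ lies in a square of side $L$. Hölder's inequality and (3.2) therefore give
$$
\|D_L(f,g)^*\|_{L^2(R)}\lesssim(\ell(R)/L)^\gamma\,\|f^*\|_{\mathcal M}\|g^*\|_{\mathcal M}. \tag{3.5}
$$

### 3.3. Proof of Proposition 4

For a dyadic square $Q$, let $c_Q=\ell(Q)|Q|\langle f^*\rangle_{r,KQ}$. For every dyadic $R$, Hölder's inequality and bounded overlap at each scale give
$$
\sum_{Q\subset R}c_Q\lesssim\sum_{L\le\ell(R)}L\,|R|\,\langle f^*\rangle_{r,KR}\lesssim|R|\,\|f^*\|_{\mathcal M}.
$$
Let $0\le\Psi\in L^1$. Apply this bound to the maximal dyadic squares in $\{\Psi>\lambda\}$ and integrate in $\lambda$. We get
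$$
\sum_Qc_Q\inf_Q\Psi\lesssim\|f^*\|_{\mathcal M}\int\Psi.
$$

Let $M_rG=(M|G|^r)^{1/r}$, where $M$ is the Hardy–Littlewood maximal operator over squares. For $H\ge0$, Lemma 7 now yields
$$
\int\sum_LD_L(f,g)^*H\lesssim\sum_Qc_Q\langle g^*\rangle_{r,KQ}\langle H\rangle_{r,Q}\lesssim\|f^*\|_{\mathcal M}\int M_rg^*\,M_rH.
$$
For $p\in\{q,2\}$, the operator $M_r$ is bounded on $L^p$ and on $L^{p'}$. By duality,
$$
\Big\|\sum_LD_L(f,g)^*\Big\|_p\lesssim\|f^*\|_{\mathcal M}\|g^*\|_p. \tag{3.6}
$$
The case $p=2$ is the assertion for $E=L^2$.

For $E=\mathcal M$ it suffices to consider dyadic squares $R$. On $R$, the terms with $L\le\ell(R)$ depend on $g$ only through $1_{KR}g$, so (3.6) with $p=q$ bounds their sum. The terms with $L>\ell(R)$ are summed by (3.5). ∎

### 3.4. Short times

Write $\operatorname{var}_J$ for the variation over an interval $J$.

**Lemma 8.** *Let $h\in C_c(\mathbb R^2)$ be independent of time. There is an increasing function $\omega_h$, with $\omega_h(T)\to0$ as $T\to0$, such that for $E\in\{L^2,\mathcal M\}$,*
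$$
\Big\|\sum_L\operatorname{var}_JD_L(h,g)\Big\|_E\le\omega_h(|J|)\,\|g^*\|_E.
$$

*Proof.* By Minkowski's inequality and translation invariance of $E$, the $L$-th term has norm at most $C|J|L^3\|h\|_\infty\|g^*\|_E$.

For $L\ge1$, the function $D_L(h,g)$ is supported in $O_h(1)$ squares of side $L$. So (3.2) gives
$$
\|D_L(h,g)^*\|_E\le\|D_L(h,g)^*\|_2\lesssim_hL^{1-2/r}\|g^*\|_{\mathcal M}\le L^{1-2/r}\|g^*\|_E.
$$
Since $r<2$, the sum over $L$ of the smaller available bound tends to $0$ with $|J|$. ∎

## 4. The integral equation

Assume (N) from here through §6.

For a closed interval $J\subset[-\infty,\infty]$, consider $\mathbb C^n$-valued functions $f(t,v)$ that are continuous in $t\in J$ for almost every $v$. Extend them by constants outside $J$, and put $f^*=\sum_jf_j^*$. Define
$$
\|f\|_{X^s(J)}=\|\langle v\rangle^sf^*\|_{\mathcal M},\qquad \|f\|_{Y^s(J)}=\|\langle v\rangle^sf^*\|_2.
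$$
These are Banach spaces, because an absolutely convergent series converges in the supremum and variation norms for almost every $v$. We have $\|f\|_{X^s}\le\|f\|_{Y^s}$. By dominated convergence,
$$
f\in Y^s(J)\quad\Longrightarrow\quad\langle v\rangle^sf\in C(J;L^2), \tag{4.1}
$$
including at infinite endpoints. The norms, and $\operatorname{var}_J$, are subadditive under subdivision of $J$ into adjacent closed intervals.

Fix $t_0\in J$. Define $\mathcal B_L(f,g)$ from the right side of (2.1) as follows: replace $f_l$ by $g_l$, insert $\chi(z/L)$, and integrate from $t_0$ to $t$. Put $\mathcal B=\sum_L\mathcal B_L$. These operators are symmetric and real-bilinear. We solve
$$
f=\phi+\mathcal B(f,f). \tag{4.2}
$$
For $f\in Y^1$, dominated convergence shows that this is the integrated form of (2.1). When $s_c=0$, an $L^2$ solution means a solution of (4.2) that lies in $Y^0$ on compact intervals.

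Let $(P_\mu f)_k=im_kv_\mu f_k$. This operator represents $\partial_{x_\mu}$. By (2.4),
$$
P_\mu\mathcal B_L(f,g)=\mathcal B_L(P_\mu f,g)+\mathcal B_L(f,P_\mu g). \tag{4.3}
$$

Let $\nu\in\{s_c,1\}$. By (2.3) and (2.4), each component of $\mathcal B_L(f,g)$ is a linear combination of terms $D_L(wf_k,g_l)$, based at $t_0$, where $w$ is a monomial in $v$ of degree at most $\nu$. It is equally a combination of terms $D_L(f_k,wg_l)$. The coefficients do not depend on $L$.

In (4.3), put $w$ on the factor that does not carry $P_\mu$. Then $P_\mu\mathcal B_L(f,g)$ is a combination of terms $D_L(wf_k,w'g_l)$ with $\deg w,\deg w'\le1$.

Proposition 4 and Lemma 8 therefore give, uniformly in $J$ and $t_0$,
$$
\|\mathcal B(f,g)\|_{\mathcal Z}\le C_0\|f\|_{X^\nu}\|g\|_{\mathcal Z},\qquad \mathcal Z\in\{X^\nu,Y^\nu,Y^0\}, \tag{4.4}
$$
$$
\|\mathcal B(f,g)\|_{Y^0}\le C_0\|f\|_{X^0}\|g\|_{Y^\nu}, \tag{4.5}
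$$
$$
\|\mathcal B(h,g)\|_{\mathcal Z(J)}\le\omega_h(|J|)\|g\|_{\mathcal Z(J)},\qquad h\in C_c(\mathbb R^2;\mathbb C^n),\quad\mathcal Z\in\{X^\nu,Y^\nu\}. \tag{4.6}
$$
The same bounds hold for any subseries of $\sum_L\mathcal B_L$.

For almost every $v$, each $\mathcal B_L(f,g)(\cdot,v)$ is locally Lipschitz. It has finite quadratic variation, and hence limits at $\pm\infty$. In particular $t_0=\pm\infty$ is allowed. The series over $L$ converges absolutely in the supremum and variation norms, so $\mathcal B(f,g)$ has the required continuity.

## 5. Proof of Theorem 1

Take $\nu=s_c$, $J=[-\infty,\infty]$ and $t_0\in\{0,\pm\infty\}$. This treats part (c) together with (a) and (b). Note that $\|\phi\|_{X^\nu}\sim[\varphi]$ and $\|\phi\|_{Y^s}\sim\|\varphi\|_{H^s}$.

### 5.1. Existence and scattering

Define
$$
f^{(1)}=\phi,\qquad f^{(N)}=\sum_{M=1}^{N-1}\mathcal B(f^{(M)},f^{(N-M)}).
$$
Let $x_N$ and $y_N$ be the sums of the $X^\nu$ norms and of the $Y^\nu$ norms of $f^{(1)},\dots,f^{(N)}$. By (4.4),
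$$
x_{N+1}\le x_1+C_0x_N^2,\qquad y_{N+1}\le y_1+C_0x_Ny_N.
$$
If $8C_0x_1\le1$, induction gives $x_N\le2x_1$ and $y_N\le2y_1$. Thus $f=\sum f^{(N)}$ converges in $Y^\nu$, solves (4.2), and satisfies $\|f-\phi\|_{Y^\nu}\le4C_0x_1y_1$. Continuity and scattering follow from (4.1).

For two such solutions,
$$
f-\tilde f=\phi-\tilde\phi+\mathcal B(f+\tilde f,f-\tilde f). \tag{5.1}
$$
By (4.4), $\|f-\tilde f\|_{Y^\nu}\le2\|\phi-\tilde\phi\|_{Y^\nu}$. This proves (a).

### 5.2. Integer regularity and weights

Let $s\ge1$ be an integer. Call $Z=P^\alpha\partial_v^\beta$ *admissible* if $|\alpha|+|\beta|\le s$, with the additional requirement $\beta=0$ when $W=H^s$. Then $\|\varphi\|_W\sim\sum_Z\|Z\phi\|_2$, the sum being over admissible $Z$. Call $(|\beta|,|\alpha|)$ the *type* of $Z$, and order types lexicographically.

Besides (4.3), we have
$$
\partial_{v_\mu}\mathcal B(f,g)=\mathcal B(\partial_{v_\mu}f,g)+\mathcal B(f,\partial_{v_\mu}g)+\mathcal B'_\mu(f,g),
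$$
where $\mathcal B'_\mu$ has symbols $\partial_{v_\mu}\sigma_{jkl}$. These symbols are linear in $z$ and independent of $v$. So $\mathcal B'_\mu$ obeys the ordinary Leibniz rules, and by Proposition 4 it maps $Y^0\times Y^0$ to $Y^0$.

For $Z\ne1$ it follows that $Z\mathcal B(f,g)$ equals $\mathcal B(Zf,g)+\mathcal B(f,Zg)$ plus a linear combination of two kinds of terms:

1. $\mathcal B'_\mu(Z'f,Z''g)$, where $Z'$ and $Z''$ are admissible and of lower type;
2. $\mathcal B(Z'f,Z''g)$, where $Z',Z''\ne1$ and their multi-indices add up to those of $Z$.

By (4.4), a term of the second kind is bounded in $Y^0$ by the $Y^\nu$ norm of either factor times the $Y^0$ norm of the other. This costs at most one extra $P_\mu$ on a factor of our choice, and the resulting operator is still admissible.

The Leibniz identities hold in distributions for each $\mathcal B_L$, and these bounds allow us to sum them over $L$. By induction on $N$, we get $Zf^{(N)}\in Y^0$ for every admissible $Z$.

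If $\nu=0$, both kinds of terms involve only lower types. If $\nu=1$, place the extra $P_\mu$ as follows.

* If $\beta\ne0$, put it on a factor with fewer than $|\beta|$ derivatives in $v$. Both factors then have lower type.
* If $\beta=0$ and $|\alpha|\ge3$, put it on the factor of smaller order. Again both have lower type.
* If $\beta=0$ and $|\alpha|=2$, use (4.5) instead. It gives $\|\mathcal B(P_\mu f,P_{\mu'}g)\|_{Y^0}\lesssim\|f\|_{X^1}\|g\|_{Y^2}$.

For a type $\mathbf t$, put
$$
y_N(\mathbf t)=\sum_{M\le N}\ \sum_{Z\text{ of type }\mathbf t}\|Zf^{(M)}\|_{Y^0}<\infty.
$$
For type $(0,0)$ these sums are bounded in $N$ by §5.1. Suppose that they are bounded in $N$ for all admissible types below $\mathbf t$. The estimates above give
$$
y_N(\mathbf t)\le C(\varphi,\mathbf t)+C_1x_1\,y_N(\mathbf t).
$$
Here $C_1$ is independent of $\mathbf t$ and $s$, since it comes only from the two leading terms and the single exceptional type $(0,2)$.

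Choose $\varepsilon$ so that $C_1x_1\le1/2$. Induction on the type gives $Zf\in Y^0$ for all admissible $Z$. By (4.1), $U(-t)u(t)$ belongs to $C([-\infty,\infty];W)$. Since $U$ is a strongly continuous group on $W$, we also have $u\in C(\mathbb R;W)$.

### 5.3. Fractional regularity

Let $s=k+\theta$, with $k\ge\nu$ an integer and $0<\theta<1$. We know that $f\in Y^k$. For integers $\nu<l\le k$, (4.3) and (4.4) give
$$
\sum_{|\alpha|=l}\|P^\alpha\mathcal B(g,d)\|_{Y^0}\le C_0\|g\|_{X^\nu}\sum_{|\alpha|=l}\|P^\alpha d\|_{Y^0}+C_l\|g\|_{Y^l}\|d\|_{Y^{l-1}}.
$$
The spatial translate $T_yf=(e^{im_jv\cdot y}f_j)_j$ solves (4.2) with datum $T_y\phi$, and has the same norms as $f$. Use (5.1) with $d=T_yf-f$ and $g=T_yf+f$. Induction on $l$ gives, uniformly in $y$,
$$
\|T_yf-f\|_{Y^k}\le C(\varphi,k)\|T_y\phi-\phi\|_{Y^k}.
$$
Now $(T_yf-f)_j^*=|e^{im_jv\cdot y}-1|\,f_j^*$, and
$$
\int_{\mathbb R^2}|e^{i\xi\cdot y}-1|^2|y|^{-2-2\theta}dy=c_\theta|\xi|^{2\theta}.
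$$
Squaring the previous inequality and integrating against $|y|^{-2-2\theta}dy$ shows that $f\in Y^s$. With (4.1), this completes the proof. ∎

## 6. Proof of Theorem 2

Let $\delta>0$ be a small constant depending only on the system.

### 6.1. Local well-posedness

Take $\nu=s_c$, and choose $h\in C_c(\mathbb R^2;\mathbb C^n)$ with $\|\phi-h\|_{Y^\nu}<\delta$. By (4.4) and (4.6), the map
$$
g\longmapsto\phi-h+\mathcal B(h,h)+2\mathcal B(h,g)+\mathcal B(g,g)
$$
is a contraction of the closed ball of radius $2\delta$ in $Y^\nu(J)$, provided $|J|$ is small in terms of $h$. This gives a solution $f=h+g$. The same $h$ and $J$ work for nearby data, which gives Lipschitz dependence.

Let $f\in Y^\nu$ be any solution of (4.2). For almost every $v$,
$$
\operatorname{var}_Jf(\cdot,v)\le\sum_L\operatorname{var}_J\mathcal B_L(f,f)(\cdot,v)\longrightarrow0\qquad\text{as }J\text{ shrinks to }t_0.
$$
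By dominated convergence, $f-h$ lies in the above ball for short $J$. This proves uniqueness in $Y^\nu$.

### 6.2. Unconditional uniqueness

Take $\nu=1$. Let $u\in C(I;H^1)$ be a solution, with $I$ compact, and let $t_0\in I$. By §2, its profile has a representative with $|\partial_tf|\le C_u$, and (4.2) holds pointwise with any base time in $I$.

Choose $h\in C_c$ with $\|f(t_0)-h\|_{Y^1}<\delta$, and choose $N_0\ge1$ with $\operatorname{supp}h\subset\{|v|\le N_0\}$. Put
$$
g=f-h,\qquad g_N=1_{|v|\le N}\,g,\qquad I_T=I\cap[t_0-T,t_0+T].
$$
By continuity in $H^1$, for small $T$ each time-independent function $g(t)$ with $t\in I_T$ has $Y^1$ norm at most $2\delta$. We claim that, after decreasing $T$,
$$
\|g\|_{X^1(I_T)}\le8\delta. \tag{6.1}
$$

Define
$$
\Phi(\tau)=\sup\big\{\|g_N\|_{X^1(J)}:\ N\ge N_0,\ J\subset I_T,\ |J|\le\tau N^{-2}\big\}.
$$
Since $\|\langle v\rangle1_{|v|\le N}\|_2\lesssim N^2$, the bound on $\partial_tf$ and subadditivity give
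$$
\Phi(\tau)\le2\delta+C_u'\tau,\qquad \Phi(2\tau)\le2\Phi(\tau). \tag{6.2}
$$

Fix $N$ and $J$ as in the supremum, and a point $t_J\in J$. On $J$ we have $g=g(t_J)+\sum_L\mathcal B_L(f,f)$, with base time $t_J$. We estimate this sum on $|v|\le N$. Below, $K_1$ and then $K_2$ are large constants depending only on the masses.

*The scales $L\le K_1N$.* The inputs are evaluated in the ball of radius $K_2N$, so $f$ can be replaced by $h+g_{K_2N}$. Subdividing $J$ gives $\|g_{K_2N}\|_{X^1(J)}\lesssim\Phi(\tau)$. By (4.4) and (4.6), these scales contribute at most
$$
\omega_h(2T)\big(\|h\|_{X^1}+C\Phi(\tau)\big)+C\Phi(\tau)^2.
$$

*The scales $L>K_1N$.* Both inputs are evaluated at points of size comparable to $L$, outside the support of $h$. Split $J$ into $O((L/N)^2)$ intervals $J'$ of length at most $\tau(K_2L)^{-2}$. On each of them, the relevant part of $g$ has $X^0(J')$ norm $O(L^{-1}\Phi(\tau))$.

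In (2.3), leave the factor $v$ on the output. Together with the weight in $X^1$, it costs $O(N^2)$. Apply (3.5) on each $J'$ and sum. The scale $L$ contributes at most
$$
CN^2\Big(\frac LN\Big)^2\Big(\frac NL\Big)^\gamma L^{-2}\Phi(\tau)^2=C\Big(\frac NL\Big)^\gamma\Phi(\tau)^2,
$$
which is summable over $L$.

Hence, for small $T$ and all $\tau>0$,
$$
\Phi(\tau)\le3\delta+\tfrac14\Phi(\tau)+C_2\Phi(\tau)^2,
$$
where $C_2$ is independent of $u$, $h$ and $\delta$. If $256C_2\delta\le1$, then $\Phi(\tau)\le16\delta$ implies $\Phi(\tau)\le8\delta$. Start from small $\tau$ and double repeatedly, using (6.2). We obtain $\Phi(\tau)\le8\delta$ for all $\tau$. Taking $J=I_T$ and letting $N\to\infty$ proves (6.1).

Now suppose that two solutions agree at $t_0$, and use the same $h$ for both. Then
$$
g-\tilde g=\mathcal B(2h+g+\tilde g,\ g-\tilde g).
$$
By (4.4), (4.6) and (6.1),
$$
\|g-\tilde g\|_{X^1(I_T)}\le\big(2\omega_h(2T)+16C_0\delta\big)\|g-\tilde g\|_{X^1(I_T)}.
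$$
So the solutions agree near $t_0$. The set of times where they agree is open and closed in $I$, which proves (b). ∎

## 7. Proof of Theorem 3

### 7.1. Necessity of the null condition

Suppose that $U(-t)u(t)\to\varphi^+$ in $H^1$. Put $\Theta_k(v)=-im_k\widehat{\varphi^+_k}(m_kv)$, so that $\Theta_{-k}=\overline{\Theta_k}$. The explicit Schrödinger kernel gives
$$
t\,e^{-itm|v|^2/2}\big(e^{it\Delta/2m}h\big)(tv)=-im\,\mathcal F\big[e^{im|y|^2/2t}h\big](mv).
$$
As $t\to\infty$, the right side tends to $-im\widehat h(mv)$. The convergence is in $L^2$ if $h\in L^2$, and uniform if $h\in\mathcal S$. Therefore, for $|\alpha|\le1$,
$$
t\,e^{-itm_k|v|^2/2}(\partial^\alpha u_k)(t,tv)\longrightarrow(im_kv)^\alpha\Theta_k(v)\quad\text{in }L^2_v.
$$

Let $w=e^{it\Delta/2m_j}h$ with $h\in\mathcal S$, and substitute $x=tv$. The phases cancel because $m_k+m_l=m_j$, so
$$
i\frac d{dt}\int u_j\overline w\,dx=\int F_j\overline w\,dx=\frac1t\Big(\int\sum_{k,l}p_{jkl}\Theta_k\Theta_l\ \overline{\big(-im_j\widehat h(m_jv)\big)}\,dv+o(1)\Big).
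$$
The quantity $\int u_j\overline w\,dx$ is bounded in $t$, so the integral on the right vanishes. Since $h$ is arbitrary,
$$
\sum_{k,l}p_{jkl}(v)\Theta_k(v)\Theta_l(v)=0\quad\text{almost everywhere, for every }j. \tag{7.1}
$$

The left side of (7.1) defines a continuous real-quadratic map from $\varphi^+\in H^1$ to $L^1$. The monomials $\Theta_k\Theta_l$ with $k\le l$ are linearly independent functions on $\mathbb C^n$, and $p_{jkl}=p_{jlk}$. So if (N) fails, this map is nonzero: test it on $\Theta(v)=\Theta^0e^{-|v|^2}$ with a suitable $\Theta^0\in\mathbb C^n$.

The zero set of a nonzero continuous quadratic map is closed and has empty interior. Thus $\mathcal R$ is nowhere dense. Conversely, if (N) holds, Theorem 1(c) with $W=H^1$ shows that $\mathcal R$ contains a ball around $0$.

### 7.2. Optimality of the regularity

By §5.1, the quadratic part of the flow at $0$ is $\phi\mapsto\mathcal B(\phi,\phi)(t)$. A $C^2$ extension to $H^s$ would imply
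$$
\|\langle v\rangle^s\mathcal B(\phi,\phi)(t)\|_2\lesssim\|\langle v\rangle^s\phi\|_2^2\qquad\text{for all }\phi\in C_c^\infty. \tag{7.2}
$$

Choose $(j,k,l)$ as follows. If $s_c=1$, take $\lambda'_{jkl}\ne0$ and set $\sigma_\infty(z)=\lambda'_{jkl}\,e_1\wedge z$. If $s_c=0$, take $\lambda_{jkl}\ne0$ and set $\sigma_\infty(z)=\lambda_{jkl}\cdot z$.

We have $l\ne-k$, because $m_j\ne0$. We also have $l\ne k$, because $\sigma_{jkk}$ is even in $z$ by symmetry and odd in $z$ by (2.3), and hence vanishes.

Pick $z_0$ with $\sigma_\infty(z_0)\ne0$ and $|\kappa t||z_0|^2<1$. Let $g,h\ge0$ be smooth bumps, positive at $az_0$ and $bz_0$ respectively, with small supports. Then the smooth function
$$
G(v)=\int_0^t\!\!\int e^{i\kappa t'|z|^2}\sigma_\infty(z)g(v+az)h(v+bz)\,dz\,dt'
$$
satisfies $G(0)\ne0$.

Take $\phi_k=g(\cdot-Ne_1)$ and $\phi_l=h(\cdot-Ne_1)$, and let all components other than $\pm k,\pm l$ vanish. Only one choice of signs gives $\pm m_k\pm m_l=m_j$, and the diagonal symbols vanish. So only the pairs $(k,l)$ and $(l,k)$ contribute to the $j$-th component. By (2.3),
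$$
N^{-s_c}\,\mathcal B(\phi,\phi)_j(t,v+Ne_1)\longrightarrow2G(v)\qquad(N\to\infty),
$$
uniformly in $v$. The left side of (7.2) is thus at least $cN^{s+s_c}$, while the right side is $O(N^{2s})$. This forces $s\ge s_c$. ∎
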